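\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{caption}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\St}[1]{\|#1\|_X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{\bf On the stable norm of slit tori: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montealegre described the stable norm of a flat slit torus in terms of the Farey sequence. We give a short proof of this description. We cut the torus into a cylinder and a parallelogram, and bound the length of each crossing by an affine function. The bounds add up to a single linear inequality, from which the values, the vertices and the flats of the norm follow. We also correct the statement in two borderline cases.
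\end{abstract}

\section*{Introduction}

Let $M$ be a compact connected Riemannian manifold, possibly with boundary or singularities. For $h\in H_1(M,\ZZ)$, write $f(h)$ for the infimum of the lengths of the closed curves in the class $h$, and put
$$\|h\|_M=\lim_{N\to\infty}\frac{f(Nh)}{N}.$$
This function extends to a norm on $H_1(M,\RR)$, the \emph{stable norm} (see \cite{Gromov,Mas}). It can seldom be computed. McShane and Rivin \cite{MR} studied it on hyperbolic punctured tori, and Montealegre \cite{Mon} determined it completely on flat slit tori. Our purpose is to give a simpler proof of the latter result.

\medskip

Fix $0<\rho<1$ and let $s=(0,\rho)$. Let $\tilde X$ be the Euclidean plane cut along the open segments $]z,z+s[$, $z\in\ZZ^2$, called the slits. A path in $\tilde X$ may follow either side of a slit or pass through its endpoints, but may not cross it. The \emph{slit torus} is $X=\tilde X/\ZZ^2$. We identify $H_1(X,\ZZ)$ with $\ZZ^2$, the class of a closed curve being the displacement of its lift.

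Let $\Bb$ be the unit ball of $\St{\cdot}$ and let $w\neq0$. We say that $\Bb$ has a \emph{vertex} in the direction $w$ if it has several supporting lines at $w/\St{w}$, that is, if the norm is not differentiable at $w$. It has a \emph{flat} in this direction if $w/\St{w}$ is interior to a segment of $\partial\Bb$. As $\Bb=-\Bb$, it is enough to consider classes $(m,n)$ with $m\geq0$. A primitive class $(m,n)$ with $m\ge1$ is identified with its slope $n/m$.

\begin{definition}
The Farey sequence $F_k$ lists in increasing order all the rationals with denominator at most $k$. The \emph{Farey parents} of a primitive class $(m,n)$ with $m\geq2$ are its two neighbours in $F_m$. Two classes $u=(b,a)$ and $v=(d,c)$ form a \emph{Farey pair} $(u,v)$ if $b,d>0$ and $\det(u,v)=bc-ad=1$.
\end{definition}

Write $C(u,v)$ for the closed cone of non-negative combinations of $u$ and $v$. We need the following classical facts.

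\begin{prop}\label{farey}
\leavevmode
\begin{enumerate}
\item Consecutive terms of $F_k$ form a Farey pair. The Farey parents of a class $h$ form a Farey pair whose sum is $h$.
\item Let $(u,v)$ be a Farey pair. The parents of a primitive class interior to $C(u,v)$ belong to $C(u,v)$, and the parents of $u+v$ are $u$ and $v$.
\end{enumerate}
\end{prop}

For the first item see \cite[Chapter III]{HW}. The second holds because an integral class interior to $C(u,v)$ equals $xu+yv$ with integers $x,y\ge1$, so its first coordinate is at least $b+d$, with equality only for $u+v$. Here is the theorem we shall prove.

\begin{thm}\label{main}
Let $h=(m,n)$ be a primitive class with $m\geq1$. If $m\ge2$, let $a/b<c/d$ be its Farey parents.
\begin{enumerate}
\item If $m\le1/\rho$, then $\St{h}=\sqrt{m^2+n^2}$ and $\Bb$ has a vertex in the direction $h$.
\item If $m>1/\rho$ and $\min(b,d)\le1/\rho$, then
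$$\St{h}=\sqrt{b^2+(a+\rho)^2}+\sqrt{d^2+(c-\rho)^2},$$
and $\Bb$ has a vertex in the direction $h$ unless $\min(b,d)=1/\rho$.
\item If $\min(b,d)\ge1/\rho$, then $\St{h}=\St{(b,a)}+\St{(d,c)}$ and $\Bb$ has a flat in the direction $h$.
\end{enumerate}
The ball $\Bb$ also has a flat in each direction of irrational slope. Finally $\St{(0,1)}=1$, and in the vertical direction $\Bb$ has neither a vertex nor a flat.
\end{thm}

This is the main theorem of \cite{Mon} (Theorem 4.1 there), with two necessary corrections. First, that statement assigns either a vertex or a flat to every direction, and the vertical direction is an exception. Second, it claims a vertex when $\min(b,d)=1/\rho$, a case which occurs only if $1/\rho$ is an integer. The formula of item 2 already rules this out: for $\rho=1/2$ it gives
$$\St{(3,1)}=\frac{\sqrt5+\sqrt{17}}2,\qquad \St{(5,2)}=\frac{3\sqrt5+\sqrt{17}}2,\qquad \St{(7,3)}=\frac{5\sqrt5+\sqrt{17}}2,$$
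so the triangle inequality is an equality for $(3,1)+(7,3)=2\,(5,2)$, and $\Bb$ has a flat in the direction $(5,2)$. All the other assertions, including all the formulas, are unchanged.

\medskip

The proof in \cite{Mon}, the only earlier one we know of, proceeds by finding minimizing curves. It removes the limit from the definition by Hedlund's argument \cite{Hed}, and finds the shortest non-simple curve in each class. It then locates the simple curves through the description of primitive elements of the free group given by Osborne and Zieschang \cite{OZ}, and compares the two kinds of curves in three cases.

We replace these steps by one lower bound, Proposition \ref{lower}. It holds for all closed curves with class in a half-plane, simple or not, and it is linear in the class, so it passes to the limit at once. Apart from Proposition \ref{farey}, we use only the convexity of $t\mapsto|A+tv|$, where $|\cdot|$ is the Euclidean norm.

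From \cite{Mon} we keep the notion of visible class, the two-segment path that gives the upper bound, and the idea of detecting the vertex at a visible class along its Farey children. The decomposition of a slit torus into a cylinder and a parallelogram is standard for translation surfaces (see \cite[Appendix A]{Ngu} or \cite[Section 8]{ANW}), and the parallelogram serves in \cite[Section 4.2.3]{Mon} to test visibility. Bounding length by terms whose sum depends only on the homology class is a discrete form of the calibration method \cite{Fed}.

Section 1 describes the decomposition, Section 2 establishes the lower bound, and Section 3 deduces the theorem.

\section{Visible homology classes}

In this section we cut $\tilde X$ into bands and read off upper bounds for the stable norm. Since a path is at least as long as its displacement, we always have
\begin{equation}\label{euclid}
\St{w}\geq|w|.
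\end{equation}

\begin{definition}
A primitive class $v=(d,c)$ is \emph{visible} if $0<d\rho\le1$.
\end{definition}

Fix a visible class $v=(d,c)$, and set
$$B=v-s,\qquad \omega(p)=\det(p,v)\quad(p\in\RR^2).$$
The linear form $\omega$ maps $\ZZ^2$ onto $\ZZ$ with kernel $\ZZ v$, and $\omega(s)=-d\rho$. So the slits $]z,z+s[$ with $\omega(z)=j$ are translates of each other by $\ZZ v$, and each of them runs across the open band $\{j-d\rho<\omega<j\}$ from one boundary line to the other. These bands are disjoint because $d\rho\le1$. Hence, for every $j\in\ZZ$:

\begin{itemize}
\item The closed band $\{j\le\omega\le j+1-d\rho\}$ meets no slit. It covers a cylinder in $X$, reduced to a closed curve if $d\rho=1$.
\item The slits cut the open band $\{j-d\rho<\omega<j\}$ into parallelograms $\Pi_z$, one for each $z\in\ZZ^2$ with $\omega(z)=j$. Two sides of $\Pi_z$ are slits. The other two are $[z-B,z-B+v]$, on the line $\omega=j-d\rho$, and $[z-v,z]$, on the line $\omega=j$.
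\end{itemize}

\begin{center}
\begin{tikzpicture}[x=3.2cm,y=1.5cm]
\begin{scope}
\clip (-0.75,-0.45) rectangle (2.15,2.25);
\foreach \i in {0,1,2}{\fill[black!7] (\i-0.6,-1) rectangle (\i,3);}
\fill[black!22] (1,1)--(1,0)--(0.4,0.8)--(0.4,1.8)--cycle;
\foreach \i in {0,1,2}{\foreach \j in {-1,0,1,2}{
  \draw[very thick] (\i,\j)--(\i-0.6,\j+0.8);
  \fill (\i,\j) circle (1.6pt);}}
\end{scope}
\draw[blue,thick,->] (0,0)--(0.4,0.8) node[midway,above left] {$A$};
\draw[blue,thick,->] (0.4,0.8)--(1,1) node[pos=0.65,below] {$B$};
\node[below right] at (0,0) {$0$};
\node[right] at (0,1) {$v$};
\node[right] at (1,0) {$u$};
\node[right] at (1,1) {$h$};
\node at (0.56,1.2) {$\Pi_h$};
\end{tikzpicture}
\captionof{figure}{The bands, drawn in a basis $(u,v)$ of $\ZZ^2$, with $h=u+v$ and $A=u+s$}
\end{center}

\begin{prop}\label{upper}
If $v$ is visible, then $\St{v}=|v|$. Moreover, for every $u\in\ZZ^2$ with $\det(u,v)=1$,
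$$\St{u+v}\le|u+s|+|v-s|.$$
\end{prop}

\begin{proof}
The segments $[0,v]$ and $[0,u+s]$ lie in the band $\{0\le\omega\le1-d\rho\}$, and $[u+s,u+v]$ is a diagonal of $\Pi_{u+v}$. So none of them meets a slit. The first one, together with \eqref{euclid}, gives $\St v=|v|$. The other two form a path from $0$ to $u+v$.
\end{proof}

\section{A lower bound for closed curves}

Throughout this section $u=(b,a)$ and $v=(d,c)$ form a Farey pair such that $v$ is visible and $h=u+v$ is not, that is,
$$d\rho\le1<(b+d)\rho.$$
We show that the path of Proposition \ref{upper} is then optimal. Its two steps are $A=u+s$ and $B=v-s$. Consider the convex function $g(t)=|A+tv|$ and the two slopes
$$\kappa=g'(0)=\frac{\langle A,v\rangle}{|A|},\qquad \delta=g(1)-g(0).$$
We have $\det(A,v)=1-d\rho$. If $d\rho<1$, then $g$ is strictly convex and $\kappa<\delta$. If $d\rho=1$, then $A$ is a positive multiple of $v$ and $\kappa=\delta=|v|$.

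The next lemma says that the length saved in a parallelogram by moving an endpoint away from the corner is lost again in the adjacent band.

\begin{lemma}\label{convex}
Let $\mu\in[\kappa,\delta]$. For every real $t\geq0$ and every integer $k$,
$$|B-tv|\geq|B|-\kappa t\qquad\text{and}\qquad|A+(k+t)v|\geq|A|+\mu k+\kappa t.$$
\end{lemma}

\begin{proof}
The vectors $B,A,v$ have positive first coordinates. Their slopes are in non-decreasing order, since $\det(B,A)=(b+d)\rho-1>0$ and $\det(A,v)\geq0$. Thus $v$ makes a larger angle with $B$ than with $A$, so $\langle B,v\rangle/|B|\le\kappa$. The first inequality follows from $|B-tv|\geq\langle B-tv,B\rangle/|B|$.

The second one comes from the convexity of $g$. If $k\geq0$, then
$$g(k+t)\geq g(k)+\kappa t\geq g(0)+\delta k+\kappa t,$$
and $\delta k\ge\mu k$. If $k<0$, then $g(k+t)\geq g(0)+\kappa k+\kappa t$, and $\kappa k\geq\mu k$.
\end{proof}

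\begin{prop}\label{lower}
For all $\mu\in[\kappa,\delta]$, all real $x>0$ and all real $y$,
$$\St{xh+yv}\geq x\,(|A|+|B|)+\mu y.$$
\end{prop}

\begin{proof}
By homogeneity and continuity, it suffices to show that when $x\ge1$ and $y$ are integers, every closed curve $\gamma$ in the class $xh+yv$ has length $l(\gamma)\ge x(|A|+|B|)+\mu y$.

Lift $\gamma$ to a bi-infinite path in $\tilde X$. Each period translates this path by $xh+yv$ and so increases $\omega$ by $x$. In particular $\omega$ goes from $-\infty$ to $+\infty$ along the path. For $j\in\ZZ$, let $Q_j$ be the first point of the path where $\omega=j$, and let $P_j$ be the last point before $Q_j$ where $\omega=j-d\rho$. As $j-1\le j-d\rho<j$, the path visits $Q_{j-1},P_j,Q_j$ in this order (possibly $Q_{j-1}=P_j$).

Strictly between $P_j$ and $Q_j$ the path stays in the band $\{j-d\rho<\omega<j\}$. It cannot cross a slit, so it stays in a single parallelogram $\Pi_{z_j}$. Therefore
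$$P_j=z_j-B+\sigma_jv,\qquad Q_j=z_j-\tau_jv,\qquad\text{with }\sigma_j,\tau_j\in[0,1].$$
Since $\omega(z_j-z_{j-1})=1=\omega(h)$, there is an integer $k_j$ such that $z_j-z_{j-1}=h+k_jv$. Using $h=A+B$ and Lemma \ref{convex}, we get
\begin{align*}
|P_j-Q_{j-1}|&=|A+(k_j+\sigma_j+\tau_{j-1})v|\ \geq\ |A|+\mu k_j+\kappa(\sigma_j+\tau_{j-1}),\\
|Q_j-P_j|&=|B-(\sigma_j+\tau_j)v|\ \geq\ |B|-\kappa(\sigma_j+\tau_j).
\end{align*}
The arc from $Q_0$ to $Q_x$ is exactly one period, so summing over $j=1,\dots,x$ gives
$$l(\gamma)\geq x(|A|+|B|)+\mu\,(k_1+\dots+k_x)+\kappa(\tau_0-\tau_x).$$
By periodicity $\tau_x=\tau_0$ and $z_x-z_0=xh+yv$, whence $k_1+\dots+k_x=y$.
\end{proof}

\begin{cor}\label{shape}
With the same notation:
\begin{enumerate}
\item $\St{h}=|u+s|+|v-s|$, and the stable norm is linear on $C(h,h+v)$.
\item If $d\rho<1$, then $\Bb$ has a vertex in the direction $h$.
\item If $d\rho=1$, then the stable norm is linear on $C(h,v)$.
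\end{enumerate}
\end{cor}

\begin{proof}
Let $\ell_\mu$ be the linear form $xh+yv\mapsto x(|A|+|B|)+\mu y$. Proposition \ref{upper}, applied to $u$ and to $u+v$, gives
$$\St h\le g(0)+|B|=\ell_\delta(h),\qquad \St{h+v}\le g(1)+|B|=\ell_\delta(h+v).$$
By the triangle inequality $\St\cdot\le\ell_\delta$ on $C(h,h+v)$, and Proposition \ref{lower} turns this into an equality. This proves item 1. If $d\rho=1$ we also have $\St v=|v|=\ell_\delta(v)$, so the same argument applies to $C(h,v)$. If $d\rho<1$, then $\ell_\kappa$ and $\ell_\delta$ are distinct linear forms which bound the norm from below near $h$ and agree with it at $h$. Hence the norm is not differentiable at $h$.
\end{proof}

For every integer $k\geq0$, the pair $(u+kv,v)$ satisfies the assumptions of this section too. So item 1 gives
\begin{equation}\label{children}
\St{h+kv}=|A+kv|+|B|,\qquad \St\cdot\text{ is linear on }C\big(h+kv,\,h+(k+1)v\big).
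\end{equation}

\section{Stable norm of the slit torus}

So far the visible parent has been the one with the larger slope. The other case follows by symmetry. The reflection $(p_1,p_2)\mapsto(p_1,\rho-p_2)$ permutes the slits, so $\St{(m,n)}=\St{(m,-n)}$. Changing the sign of the slopes replaces the parents $a/b<c/d$ by $-c/d<-a/b$, which exchanges $b$ and $d$ and leaves every assertion of Theorem \ref{main} unchanged.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Visible classes.} Let $v$ be visible. Its norm is given by Proposition \ref{upper}. Choose $u\in\ZZ^2$ with $\det(u,v)=1$. After adding a large multiple of $v$ to $u$, we are in the setting of Section 2. Put $e=v/|v|$ and $\varepsilon=|B|-\langle B,e\rangle$, which is positive since $B$ is not parallel to $v$. By \eqref{children}, $\St{h+kv}\geq\langle h+kv,e\rangle+\varepsilon$. Together with \eqref{euclid}, this gives for all integers $k\geq1$
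$$\St{v+h/k}\geq\St v+\frac{\langle h,e\rangle+\varepsilon}{k},\qquad \St{v-h/k}\geq\St v-\frac{\langle h,e\rangle}{k}.$$
The one-sided derivatives of $t\mapsto\St{v+th}$ at $0$ thus differ by at least $\varepsilon$, and $\Bb$ has a vertex in the direction $v$.

\medskip

\emph{Classes with a visible parent.} Let $h$ be a non-visible class with parents $u=(b,a)$ and $v=(d,c)$, where $\min(b,d)\le1/\rho$. By symmetry assume $d\le b$. Corollary \ref{shape} gives the formula for $\St h$, and the vertex if $d\rho<1$. If $d\rho=1$, then $d\geq2$, and $b>d$ because $b$ and $d$ are coprime. So item 3 of Corollary \ref{shape} applies to the Farey pair $(u-v,v)$, and the norm is linear on $C(u,v)$. Hence $\St h=\St u+\St v$ and $\Bb$ has a flat in the direction $h$.

\medskip

\emph{The other non-vertical directions.} Let $w$ have positive first coordinate, and be either a class of irrational slope or a non-visible primitive class with no visible parent. Its slope lies strictly between two consecutive terms $u,v$ of $F_{\lfloor1/\rho\rfloor}$. Both are visible, and $h=u+v$ is not, since they are consecutive. By symmetry assume that the slope of $w$ is at least that of $h$. The slopes of the classes $h+kv$ increase to that of $v$, so $w$ belongs to one of the cones in \eqref{children}. Each $h+kv$ has the visible parent $v$, so $w$ is interior to this cone, and $\Bb$ has a flat in the direction $w$. If $w$ is a primitive class, its parents lie in the same cone by Proposition \ref{farey}, so their norms add up to $\St w$.

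\medskip

\emph{The vertical direction.} The line $\{1/2\}\times\RR$ meets no slit, so $\St{(0,1)}=1$. By \eqref{euclid}, $\Bb$ is contained in the Euclidean unit disk, so it has no flat at $(0,1)$. By Proposition \ref{upper} and symmetry, $\Bb$ contains the points $(\pm1,n)/\sqrt{1+n^2}$ of the unit circle. These tend to $(0,1)$ from both sides as $n\to+\infty$, so the only supporting line at $(0,1)$ is the horizontal one.
\end{proof}

\noindent{\bf Remark.} The same argument computes the norm of the general slit tori considered in \cite[Section 4.2]{Mon}, without approximating irrational slits by rational ones. After a rotation and a scaling, such a torus is given by a lattice $\Lambda$ of covolume $1$ and an embedded slit $[0,s]$ with $s=(0,\rho)$. Sections 1 and 2 never use that $a,b,c,d$ are integers, so they hold for $\Lambda$, and also for its mirror image.

A bounded interval contains only finitely many visible slopes, and these slopes are unbounded above and below. Indeed, if $\Lambda$ has a primitive vertical vector of length $r$, then $r>\rho$ and all the lattice points on $\{1/r\}\times\RR$ are visible. Otherwise, by Kronecker's theorem, the strip $]0,1/\rho]\times\RR$ contains lattice points of arbitrarily large positive and negative height. Two visible classes $u,v$ with consecutive slopes span with $0$ a triangle containing no other lattice point, so they form a basis of $\Lambda$, and $h=u+v$ is not visible. By \eqref{children} and its mirror image, the norm on $C(u,v)$ is linear between consecutive terms of $\dots,h+2u,\,h+u,\,h,\,h+v,\,h+2v,\dots$, and for $k\ge0$
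$$\|h+kv\|=|u+s+kv|+|v-s|,\qquad \|h+ku\|=|u+s|+|v-s+ku|.$$

\begin{thebibliography}{ANW13}

\bibitem[ANW13]{ANW} D. Aulicino, D.-M. Nguyen and A. Wright. Classification of higher rank orbit closures in $\mathcal H^{\mathrm{odd}}(4)$. arXiv:1308.5879, 2013.

\bibitem[Fed74]{Fed} H. Federer. Real flat chains, cochains and variational problems. \emph{Indiana Univ. Math. J.}, 24:351--407, 1974.

\bibitem[Gro81]{Gromov} M. Gromov. \emph{Structures m\'etriques pour les vari\'et\'es riemanniennes}. Edited by J. Lafontaine and P. Pansu. CEDIC, Paris, 1981.

\bibitem[HW79]{HW} G. H. Hardy and E. M. Wright. \emph{An Introduction to the Theory of Numbers}. Fifth edition, Oxford University Press, 1979.

\bibitem[Hed32]{Hed} G. A. Hedlund. Geodesics on a two-dimensional Riemannian manifold with periodic coefficients. \emph{Ann. of Math.}, 33:719--739, 1932.

\bibitem[Mas96]{Mas} D. Massart. \emph{Normes stables des surfaces}. Doctoral thesis, 1996.

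\bibitem[MR95]{MR} G. McShane and I. Rivin. A norm on homology of surfaces and counting simple geodesics. \emph{Internat. Math. Res. Notices}, (2):61--69, 1995.

\bibitem[Mon23]{Mon} P. Montealegre. On the stable norm of slit tori and the Farey sequence. arXiv:2310.05570, 2023. Statements and numbering are quoted from the arXiv version.

\bibitem[Ngu10]{Ngu} D.-M. Nguyen. On the topology of $\mathcal H(2)$. arXiv:1003.0864, 2010.

\bibitem[OZ81]{OZ} R. P. Osborne and H. Zieschang. Primitives in the free group on two generators. \emph{Invent. Math.}, 63:17--24, 1981.

\end{thebibliography}

\end{document}
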